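\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\N}{\mathcal N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\lk}{\ell k}

\begin{document}

\title{A short proof of the splice formula for the Conway function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K10, 57K14, 57Q10}

\begin{abstract}
We derive Cimasoni's formula for the Conway function of a splice from one Laplace expansion, applied to two matrices.
The Torres formula is not used, and follows as a corollary.
\end{abstract}

\maketitle

\section{Introduction}

To splice two links in homology spheres, one drills out a component of each and glues the two resulting tori, exchanging
meridians and longitudes. Cables, satellites and connected sums all arise in this way. Eisenbud and Neumann
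\cite[Theorem 5.3]{EN} showed that the multivariable Alexander polynomial is multiplicative under splicing, after a change
of variables. This extends formulae of Seifert \cite{Sei} and Torres \cite{Tor}; see \cite{AM} for a recent account.
These identities hold up to a sign and a monomial. Both ambiguities are absent from the {\em Conway function\/} $\nabla_L$,
proposed by Conway \cite{Con}, constructed in $S^3$ by Hartley \cite{Har} and in all homology spheres by Turaev \cite{Tu1}.
Cimasoni \cite{Cim} proved that the product formula holds exactly for $\nabla_L$.

The difficulty lies in the sign. In \cite{Cim}, auxiliary components and the Torres formula first reduce the problem to
the case where there is non-trivial linking on both sides. The signed multiplicativity of torsion is then applied to four
exact sequences, the torsion of a Mayer--Vietoris sequence is computed, and a last sign is found by testing on the Hopf
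link. We know of no other proof of the full statement. (For certain satellites in $S^3$, Harper \cite{Hpr} has an
approach through quantum groups.)

The proof given here needs none of these steps. We represent a link exterior by a $2$-complex in which the boundary tori,
except one, are visible as cells. Turaev's torsion, sign included, is then read off from a Fox matrix $A$ and an integer
matrix $E$ extracted from it. For a splice, $A$ and $E$ have the same block shape, and the same two-term expansion factors
both determinants. The only facts about torsion that we quote are the two on which the definition of $\nabla_L$ rests,
namely invariance and symmetry.

The tools are classical. Fox matrices \cite{Fox} were used for satellites by Torres \cite{Tor}, underlie Hartley's
definition, and are a standard means of computing refined torsions \cite{Tu3}. Describing a piece of a $3$-manifold by the
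maximal minors of such a matrix is the idea behind Lescop's Alexander function \cite{Les}, whose behaviour under gluing is
studied in \cite{FM}. From \cite{Cim} we take the use of symmetry to remove a monomial factor, and the remark that splicing
with the unknot deletes a component. What we add is a choice of complexes for which the sign factors in the same way as the
polynomial.

Section \ref{sec:prel} fixes the definitions. Section \ref{sec:res} states the splice formula and deduces the Torres
formula. The proof occupies Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:prel}

Our conventions are those of \cite{Cim}. Links are oriented, and lie in oriented integral homology spheres.

\medskip

\noindent{\bf Splice.}
A component $K$ of a link has a closed tubular neighborhood $\N(K)$. The torus $\partial\N(K)$, oriented as the boundary of
$\N(K)$, carries a standard meridian $\mu$ and longitude $\lambda$, with $\lk(\mu,K)=1$, $\lk(\lambda,K)=0$ and $\lambda$
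parallel to $K$. They meet in one point, and $(\mu,\lambda)$ is a positive basis of the torus.

Let $K'$ and $K''$ be components of links $L'\subset\Sigma'$ and $L''\subset\Sigma''$. Glue the exteriors of $K'$ and
$K''$ so that $\mu'=\lambda''$ and $\lambda'=\mu''$. The result is a homology sphere, oriented compatibly with both pieces.
The remaining components form a link in it, the {\em splice\/} of $L'$ and $L''$ along $K'$ and $K''$. If $K'=L'$ is the
unknot in $S^3$, the gluing refills $\N(K'')$, so the splice is $L''\setminus K''\subset\Sigma''$.

\medskip

\noindent{\bf Torsion.}
Let $C$ be a finite chain complex over a field, with bases $c_i$ of $C_i$ and cycles $h_i$ giving bases of $H_i(C)$.
Choose $b_i\subset C_i$ mapped by $\partial$ bijectively to a basis of $\partial C_i$. Writing $[\,\cdot/\cdot\,]$ for the
determinant of a change of basis, put
$$
\tau(C)=(-1)^{|C|}\prod_i\,[\partial b_{i+1},h_i,b_i\,/\,c_i]^{(-1)^{i+1}},\qquad
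|C|=\sum_i\Big(\sum_{j\le i}\dim H_j(C)\Big)\Big(\sum_{j\le i}\dim C_j\Big).
$$
Now let $X$ be a finite connected $CW$-complex with $\chi(X)=0$ and $H=H_1(X;\Z)$ free abelian, and let $\omega$ be an
orientation of $H_*(X;\R)$. Let $\widehat C$ be the cellular chain complex of the maximal abelian cover, tensored with the
fraction field $Q(H)$ of $\Z[H]$. Ordering, orienting and lifting the cells gives bases of both $C(X;\R)$ and $\widehat C$.
Using a basis of $H_*(X;\R)$ that is positive for $\omega$, set
$$
\tau(X,\omega)=\operatorname{sign}\big(\tau(C(X;\R))\big)\,\tau(\widehat C)\in Q(H)/H
$$
if $\widehat C$ is acyclic, and $\tau(X,\omega)=0$ otherwise. This is invariant under subdivisions and under simple homotopy
equivalences respecting $\omega$; see \cite[\S3]{Tu1} or \cite[\S18]{Tu2}.

\medskip

\noindent{\bf The Conway function.}
Let $X$ be the exterior of $L=K_1\cup\dots\cup K_n$. Then $H$, written multiplicatively, is free abelian on the classes
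$t_1,\dots,t_n$ of the meridians. We call its elements {\em monomials\/}; they carry no sign. Let $\omega$ be given by the basis
$$
\big([pt],\,t_1,\dots,t_n,\,[\partial\N(K_1)],\dots,[\partial\N(K_{n-1})]\big).
$$
Since $\sum_i[\partial\N(K_i)]=0$, exchanging two components reverses the orientations of both $H_1$ and $H_2$. Hence
$\omega$ does not depend on the order of the components. By \cite[\S4]{Tu1}, some monomial multiple $\nabla_L$ of
$-\tau(X,\omega)(t_1^2,\dots,t_n^2)$ satisfies
\begin{equation}\label{sym}
\nabla_L(t_1^{-1},\dots,t_n^{-1})=(-1)^n\,\nabla_L(t_1,\dots,t_n).
\end{equation}
This is the {\em Conway function\/} of $L$. Note that two functions which satisfy \eqref{sym} and differ by a monomial
factor $h$ are equal: either both vanish, or $h=h^{-1}$ and so $h=1$.

\section{The results}\label{sec:res}

\begin{theorem}[Cimasoni \cite{Cim}]\label{thm}
Let $n>m\ge 0$, and let $L=K_1\cup\dots\cup K_n$ be obtained by splicing $L'=K'\cup K_1\cup\dots\cup K_m$ and
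$L''=K''\cup K_{m+1}\cup\dots\cup K_n$ along $K'$ and $K''$. Put
$$
T'=\prod_{j=m+1}^n t_j^{\lk(K'',K_j)},\qquad T''=\prod_{i=1}^m t_i^{\lk(K',K_i)}.
$$
If $m>0$ or $T'\neq 1$, then
$$
\nabla_L(t_1,\dots,t_n)=\nabla_{L'}(T',t_1,\dots,t_m)\,\nabla_{L''}(T'',t_{m+1},\dots,t_n).
$$
If $m=0$ and $T'=1$, then $\nabla_L=\nabla_{L''\setminus K''}$.
\end{theorem}

The Torres formula is an ingredient of the proof in \cite{Cim}. Here it is a consequence.

\begin{corollary}[Torres formula]
For $L''=K''\cup K_1\cup\dots\cup K_n$ with $n\ge1$, and $T'$ as above,
$$
\nabla_{L''}(1,t_1,\dots,t_n)=(T'-T'^{-1})\,\nabla_{L''\setminus K''}(t_1,\dots,t_n).
$$
\end{corollary}

\begin{proof}
Take for $L'$ the unknot. Its Conway function is $1/(t-t^{-1})$, by Lemma \ref{lem:det} with $Y$ a circle. If $T'\ne1$,
apply the theorem. If $T'=1$, the substitution annihilates the first row of the matrix $A''$ in \eqref{blocks} below, so
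both sides vanish.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{sec:proof}

\noindent{\bf A determinant formula.}
Let $X$ be the exterior of a link $L=K_1\cup\dots\cup K_n$. A {\em model of $L$ rooted at $K_n$\/} is a finite $2$-complex
$Y$ with one vertex, together with a simple homotopy equivalence $X\to Y$, $1$-cells $\mu_1,\dots,\mu_n$ representing
$t_1,\dots,t_n$, and $2$-cells $r_1,\dots,r_{n-1}$ which are cycles representing
$-[\partial\N(K_1)],\dots,-[\partial\N(K_{n-1})]$. As $\chi(Y)=0$, we can label the $2$-cells bijectively by the $1$-cells
other than $\mu_n$. We do so in such a way that $r_i$ has label $\mu_i$.

We use the same letter for a $1$-cell and its class in $H$. With the usual lifts, the boundary maps of $\widehat C$ are
$\partial e=(e-1)\,pt$ and $\partial r=\sum_e(\partial r/\partial e)\,e$, where the Fox derivatives are taken in $\Z[H]$.
The {\em Fox matrix\/} $(\partial r/\partial e)$ has a row for each $2$-cell and a column $p_e$ for each $1$-cell. Since
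$\partial\partial=0$,
\begin{equation}\label{fox}
\sum_e(e-1)\,p_e=0.
\end{equation}
Setting all $t_i=1$ turns the Fox matrix into a presentation matrix of $H$, in which the rows $r_1,\dots,r_{n-1}$ vanish.

Let $A$ be the Fox matrix without the column $\mu_n$. Let $E$ be obtained from $A$ by setting all $t_i=1$ and deleting the
rows and columns labelled $\mu_1,\dots,\mu_{n-1}$. In each matrix, rows and columns are indexed by the same set, so the
determinant does not depend on how this set is ordered. The matrix $E$ presents $H/\langle t_1,\dots,t_n\rangle$, which is
trivial. Thus $\det E=\pm1$, and we can define
$$
F_Y=\frac{\det A}{(t_n-1)\det E}\in Q(H).
$$

\begin{lemma}\label{lem:det}
We have $\tau(X,\omega)=-F_Y$. Hence $\nabla_L$ is a monomial multiple of $F_Y(t_1^2,\dots,t_n^2)$.
\end{lemma}

\begin{proof}
We compute in $Y$. Order the $1$-cells as $y_1,\dots,y_k,\mu_1,\dots,\mu_n$, and the $2$-cells by their labels.
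Since $\partial\mu_n=(t_n-1)\,pt\neq0$, the complex $\widehat C$ is acyclic exactly when $\det A\ne0$. In that case, the
choice $b_1=(\mu_n)$, $b_2=c_2$ gives $\tau(\widehat C)=\det A/(t_n-1)$.

For $C=C(Y;\R)$, take $h_0=(pt)$, $h_1=(\mu_1,\dots,\mu_n)$ and $h_2=(-r_1,\dots,-r_{n-1})$. Let $b_1$ be empty, and let
$b_2$ consist of the first $k$ two-cells. The determinants in degrees $0,1,2$ are $1$, $\det E$ and $(-1)^{(n-1)(k+1)}$.
Moreover,
$$
|C|\equiv 1+(n+1)(n+k+1)\equiv 1+(n-1)(k+1)\pmod 2.
$$
Therefore $\tau(C)=-\det E$.
\end{proof}

\medskip

\noindent{\bf A model of the splice.}
Every link has a model, rooted at any prescribed component, of the following special kind. Give each boundary torus of $X$
one vertex, the $1$-cells $\mu$ and $\lambda$, and a $2$-cell attached along $\lambda\mu\lambda^{-1}\mu^{-1}$. This $2$-cell
represents $-[\partial\N(K)]$. Let $B$ be $\partial X$ minus the open $2$-cell of the root torus. As $X$ is connected and
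$\emptyset\neq B\neq\partial X$, the manifold $X$ is obtained from a regular neighborhood of $B$ by attaching handles of
index $1$ and $2$ only. Shrink the neighborhood to $B$, the handles to their cores, and then a maximal tree to a point.
This gives a model $X\to Y$ which maps each component of $B$ identically onto a subcomplex of $Y$.

Choose such models $Y'$ of $L'$, rooted at $K'$, and $Y''$ of $L''$, rooted at $K_n$. We use primes for the objects attached
to them. The exterior of $L$ is $X=X'\cup_ZX''$, where $Z$ is the splicing torus. Its $1$-skeleton $Z_1$ consists of
$$
u=\mu'=\lambda''\qquad\text{and}\qquad v=\lambda'=\mu''.
$$
The complex $Y'$ contains $Z_1$. The complex $Y''$ contains all of $Z$, whose $2$-cell has label $v$ and is attached along
$uvu^{-1}v^{-1}$. Let $Y''_0$ be $Y''$ without this open $2$-cell. Simple homotopy equivalences can be glued along a
subcomplex on which they are the identity \cite[\S23]{Coh}, so we get a simple homotopy equivalence
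$$
X=X'\cup_ZX''\longrightarrow X'\cup_ZY''=X'\cup_{Z_1}Y''_0\longrightarrow Y'\cup_{Z_1}Y''_0=:Y.
$$
Thus $Y$ is a model of $L$ rooted at $K_n$. Its $2$-cells keep their labels; in particular, the label $v$ is used in $Y'$
and the label $u$ in $Y_0''$.

A longitude is the product of the other meridians raised to the linking numbers. So $v=T''$ in $H'$ and $u=T'$ in $H''$.
The maps $H'\to H$ and $H''\to H$ are therefore the substitutions of the theorem: they fix each $t_i$, and send the
meridians $u$ of $K'$ and $v$ of $K''$ to $T'$ and $T''$ respectively.

\medskip

\noindent{\bf The expansion.}
List first the $1$-cells of $Y'\setminus Z_1$, then $v$, then $u$, then those of $Y''\setminus Z_1$ other than $\mu_n$.
Write the Fox matrix of $Y'$ as $(P\;\;p_v\;\;p_u)$. Then
\begin{equation}\label{blocks}
A'=\begin{pmatrix}P&p_v\end{pmatrix},\qquad
A''=\begin{pmatrix}u-1&1-v&0\\ q_v&q_u&Q\end{pmatrix},\qquad
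A=\begin{pmatrix}P&p_v&p_u&0\\ 0&q_v&q_u&Q\end{pmatrix}.
\end{equation}
Here the first row of $A''$ comes from $uvu^{-1}v^{-1}$, the block $(q_v\;\;q_u\;\;Q)$ collects its other rows, and the
entries of $A$ are mapped to $\Z[H]$. The block $P$ has one more row than it has columns. In the Laplace expansion of
$\det A$ along the rows of $P$, a non-zero term must use every column of $P$, and one of $p_v$, $p_u$. Hence
\begin{equation}\label{laplace}
\det A=\det(P\;\;p_v)\det(q_u\;\;Q)-\det(P\;\;p_u)\det(q_v\;\;Q).
\end{equation}

Let a bar denote the result of setting all variables to $1$ and deleting the rows and columns labelled
$\mu_1,\dots,\mu_{n-1}$. Then $E=\bar A$ has the same block shape as $A$, so \eqref{laplace} also holds with bars. We have
$E'=(\bar P\;\;\bar p_v)$, and $E''=(\bar q_u\;\;\bar Q)$ because $v$ is a meridian of $L''$. The square matrix
$(\bar P\;\;\bar p_u)$ presents the group $H'/\langle t_1,\dots,t_m,v\rangle$. This group is infinite cyclic since $v=T''$,
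so $\det(\bar P\;\;\bar p_u)=0$. Consequently,
\begin{equation}\label{E}
\det E=\det E'\,\det E''.
\end{equation}

Suppose first that $m>0$ or $T'\ne1$. Put $D=\det A'/(u-1)\in Q(H')$. Applying the linear form $\det(P\;\;\cdot\,)$ to the
relation \eqref{fox} for $Y'$ gives $(v-1)\det(P\;\;p_v)+(u-1)\det(P\;\;p_u)=0$. Thus
\begin{equation}\label{minors}
\det(P\;\;p_v)=(u-1)D,\qquad \det(P\;\;p_u)=(1-v)D.
\end{equation}
The substitution $u\mapsto T'$ is defined on $D$. This is clear if $T'\ne1$. If $m>0$, then \eqref{fox} shows that, modulo
$u-1$, the columns of $A'$ satisfy a linear relation in which the column $\mu_1$ has coefficient $t_1-1$. So the prime $u-1$
of $\Z[H']$ divides $(t_1-1)\det A'$, and $D$ is a Laurent polynomial.

Now insert \eqref{minors} in \eqref{laplace}. What multiplies $D$ is the expansion of $\det A''$ along its first row, so
$\det A=D\det A''$ after substitution. Dividing by $(t_n-1)\det E$ and using \eqref{E}, we obtain
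$$
F_Y(t_1,\dots,t_n)=F_{Y'}(T',t_1,\dots,t_m)\,F_{Y''}(T'',t_{m+1},\dots,t_n).
$$
By Lemma \ref{lem:det}, the two sides of the first formula of the theorem differ by a monomial factor. Both satisfy
\eqref{sym}, since $L'$ and $L''$ have $n+2$ components in total. Hence they are equal.

Suppose finally that $m=0$ and $T'=1$. Then $H'\to H$ is trivial and $Y'$ has no rows or columns to delete, so in $\Z[H]$ we
have $\det(P\;\;p_v)=\det E'$ and $\det(P\;\;p_u)=\det(\bar P\;\;\bar p_u)=0$. By \eqref{laplace} and \eqref{E},
$$
F_Y=\frac{\det(q_u\;\;Q)}{(t_n-1)\det E''}\,\bigg|_{v=1}.
$$
The right-hand side does not depend on $(\Sigma',K')$. By Lemma \ref{lem:det} and \eqref{sym}, neither does $\nabla_L$. We
may therefore take $K'$ to be the unknot in $S^3$, and we find $\nabla_L=\nabla_{L''\setminus K''}$. \qed

\end{document}
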